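\documentclass[a4paper,10pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amsthm,amssymb,amsmath}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tg}{tag}

\begin{document}
\title[Normal numbers and Roth's bound]{Normal numbers and Roth's bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  By a theorem of Roth, the counting error of the first $N$ terms of any
  sequence in the unit interval is at least of order $(\log N)^{1/2}$ in
  quadratic mean over prefixes and intervals.  For sequences of the form
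  $(b^n x \bmod 1)_{n\geq 0}$ the best published upper bound is
  $(\log N)^2$.  It holds for Levin's normal number and for other
  concatenations of nested perfect necklaces.  For each base~$b$ we
  construct a real number~$x$ for which the mean error is
  $(\log N)^{1/2}(\log\log N)^{O(1)}$, in $L_2$ and in every $L_p$ with $p$
  finite.  Thus the optimal exponent for normal numbers is~$1/2$, the same
  as for arbitrary sequences.  The construction uses nonlinear necklaces in
  which a typical word carries check symbols that reveal its position.
\end{abstract}
\bigskip

\section{Introduction and statement of results}

The discrepancy function of a sequence $(x_i)_{i\geq 0}$ in $[0,1)$ is
\[
  \Delta(N,y)=\#\{i : 0\leq i<N \text{ and } x_i<y\}-Ny ,
\]
and its mean of order $p$ up to time $N$ is
\[
  \cL_p(N)=\Big(\frac1N\sum_{H=1}^{N}\int_0^1|\Delta(H,y)|^p\,dy\Big)^{1/p}.
\]
Up to a bounded error, $\cL_p(N)$ is $N$ times the $L_p$ discrepancy of the
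planar set $\{(i/N,x_i):0\leq i<N\}$.  Two classical theorems say that
$\Delta$ cannot be too small.  Schmidt~\cite{Schmidt} proved that
$\sup_y|\Delta(N,y)|\geq c\log N$ for infinitely many~$N$.
Roth~\cite{Roth} proved that
\[
  \cL_2(N)\geq c\,(\log N)^{1/2}
\]
for all large~$N$, and Hal\'asz~\cite{Halasz} extended this to $\cL_1$.
Both orders are attained, the second one by the symmetrized van der Corput
sequence~\cite{Davenport,KP}.

A real number $x$ is normal to the base $b\geq2$ when the fractional parts
$(\{b^ix\})_{i\geq0}$ are uniformly distributed.  A problem that goes back
to Korobov~\cite{Korobov} asks whether such an orbit can be as evenly
distributed as the best sequences.  Levin~\cite{Levin} constructed a number
with $\sup_y|\Delta(N,y)|=O((\log N)^2)$.  Becher and Carton~\cite{BC}
described his construction by means of nested perfect necklaces, and
obtained the same bound for all their concatenations of exponentially
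increasing order.  Hofer and Larcher~\cite{HL1,HL2} showed that
$(\log N)^2$ is the exact order for Levin's number in prime bases, and
raised the possibility that no normal number does better.  As far as we
know, no bound below $(\log N)^2$ has been published for an orbit, either in
the supremum norm or in the mean.

Our main result determines the optimal exponent for the problem in the mean.

\begin{theorem}\label{thm:1}
  For each base $b$ there is a real number $x$ such that, for every $p$ with
  $1\leq p<\infty$, the sequence $(\{b^ix\})_{i\geq0}$ satisfies
  \[
    \cL_p(N)=O\big((\log N)^{1/2}(\log\log N)^{200}\big).
  \]
\end{theorem}

Our second result concerns individual values of $N$ and $y$.

\begin{theorem}\label{thm:2}
  The number $x$ of Theorem~\ref{thm:1} is normal to base~$b$.  For each
  finite~$p$, the inequality
  $\|\Delta(N,\cdot)\|_p\leq(\log N)^{1/2}(\log\log N)^{201}$ holds for all
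  $N$ in a set of density one.  For each $\delta>0$ and almost every~$y$,
  the inequality $|\Delta(N,y)|\leq(\log N)^{1/2+\delta}$ holds for all $N$
  in a set of density one.
\end{theorem}

Exceptional values of $N$ cannot be avoided, because every orbit has
$\|\Delta(N,\cdot)\|_1\geq c\log N$ infinitely often.  This follows from a
known argument about runs of zeros, see~\cite{AKMMR,HL1}.  Unless
$\|\Delta(b^{3k},\cdot)\|_1\geq b^k/2$, a run of $k$ zeros starts among the
first $b^{3k}$ digits, and along this run
$\int_0^1\Delta(N,y)\,dy=\sum_{i<N}(1/2-x_i)$ increases by at least
$k/2-1$.

We do not settle Korobov's problem in the supremum norm, and we claim no
improvement of Levin's bound in that norm.  We do not know whether the power
of $\log\log N$ can be removed, and we have not tried to optimize it.  The
construction uses random choices.

We now explain the idea.  In a $(k,m)$-perfect necklace each word of
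length~$k$ occurs $m$ times, once in each \emph{phase}, that is, in each
residue class of positions modulo~$m$.  An $(n,m)$-nested perfect necklace
splits, for every $k\leq n$, into consecutive $(k,m)$-perfect necklaces.
This forces $m\geq n/2$, see~\cite{HL2}.  The discrepancy function is then a
sum of about $nm$ bounded terms, one for each scale and each phase, so even
square root cancellation would only give the order $\log N$.  To go further,
the factor $m$ has to be removed.

We write words on two tracks.  The upper track designates some pairs of
distant positions, which we call \emph{checks}.  In the lower track we force
the difference of the two symbols of a check to be a digit of the phase,
plus a quantity that varies slowly along the necklace.  During a long
stretch of the necklace, a word with enough checks can then occur in very
few phases, instead of~$m$.  Section~\ref{sec:checks} places the checks so
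that a typical word reveals almost all digits of its phase, and none of them
twice.  Section~\ref{sec:linear} shows that the checks are compatible with
the nested structure.  Section~\ref{sec:cells} defines the blocks of the
necklace and estimates their distribution, and Section~\ref{sec:join} joins
them.

The nested linear structure is Levin's.  We also borrow the selection of a
factor of least hash value~\cite{SWA}, the joining of cycles in de Bruijn
graphs~\cite{Fredricksen} and random scrambling~\cite{Owen}.  The last step
in the proof of Proposition~\ref{pro:columns} is a variant of a theorem of
Alon and Tarsi~\cite{AT}.

Theorem~\ref{thm:1} is deduced from Proposition~\ref{pro:necklace} in
Section~\ref{sec:end}.  Theorem~\ref{thm:2} follows from it at once.  The
norm $\|\Delta(N,\cdot)\|_1$ changes by at most $1$ from $N$ to $N+1$, so
the bound on $\cL_1$ implies that it is $o(N)$, and $x$ is normal.  The
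second assertion is Markov's inequality.  For the third, let $\pi_d(y)$ be
the proportion of $N\in[2^d,2^{d+1})$ for which the inequality fails.
Taking $p$ large gives $\int_0^1\pi_d=O(d^{-2})$, so $\pi_d(y)\to0$ for
almost every~$y$.

\section{Typical words contain many checks}\label{sec:checks}

Put $r=2\cdot10^5$, $B=b^{2r}$ and $\eps=1/1000$.  We work in base $B$ until
the last section.  Let $\F$ be the field whose order $q$ is the $r$-th power
of some prime divisor of~$b$.  Let $R$ be the product of finite fields of
distinct characteristics that has order $B/q$.  Each of these fields has
degree at least~$r$ over its prime field.  We identify the digits in base
$B$ with $A=R\times\F$ in an arbitrary way.  A word over $A$ has an
\emph{upper track} over $R$ and a \emph{lower track} over~$\F$.

Let $n$ be an integer, large in terms of $b$, and put
\[
  L=\lceil\log_q n\rceil,\qquad w=2L^{41},\qquad
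  \lambda(k)=\min\big(2L,\lfloor k/L^{40}\rfloor\big).
\]
Implied constants may depend on $b$ and $p$.  The letter $\eta$ denotes
positive constants that depend only on~$b$.

A \emph{colour} is a triple of integers formed by a \emph{type} in $[1,2L]$,
a \emph{scale} in $[0,1000\log n]$ and a \emph{label} in $[1,L^{11}]$.  We
number the colours $\gamma=1,\ldots,Q$, so that $Q=O(L^{13})$, and we put
\[
  M=4L(Q+1)^2=O(L^{27}),\qquad
  \alpha_\gamma=4L\gamma,\qquad \beta_\gamma=4L(Q+1)\gamma+1 .
\]
Modulo $M$, the $2Q$ numbers $\alpha_\gamma,\beta_\gamma$ are distinct and
nonzero, and the $Q^2$ differences $\beta_{\gamma'}-\alpha_\gamma$ are at
distance at least $4L$ from each other.

Consider a word over $R$ indexed by $\Z$.  The \emph{pattern} of an interval
consists of its length, the residue modulo $M$ of its first position, and
the sequence of its letters at positions not divisible by~$M$.  We draw the
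following independent uniform random variables, which together form the
\emph{seed}:
\begin{itemize}
\item a \emph{priority} in $[0,1]$ for each type and each pattern;
\item a label for each type, each pattern and each pair of integers;
\item a sequence of elements of $\F$ for each pattern.
\end{itemize}

Fix a type $\tau$.  The \emph{candidates} of an interval of length
$k\geq L^{39}$ are the intervals obtained by removing between $k/10$ and
$k/5$ positions from each of its ends.  Its \emph{core} is the candidate
whose pattern has least priority, the leftmost one in case of a tie.

For an interval $V$, let $V(i,i')$ be its extension by $i$ positions to the
left and $i'$ positions to the right.  Put
$T=\lfloor\log_2(|V|/L^2)\rfloor$ and $T'=T-\lceil3\log_2L\rceil$.  A
\emph{triangle of $V$} is a set of intervals of the form
\[
  \{I : I\supseteq I_0,\ |I|<|I_0|+h\},\qquad I_0=V(i_0,i_0'),
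\]
where $h=2^t$ with $T'\leq t\leq T$, and $i_0,i_0'$ are multiples of~$h$.
We call $I_0$ its \emph{apex} and $h$ its \emph{size}.  Two triangles of $V$
are either disjoint or nested.  The interval $V(i,i')$ lies in a triangle of
size $2^t$ exactly when the binary addition of $i$ and $i'$ has no carry out
of the lowest $t$ bits.  So the maximal triangles are the holes of a
Sierpi\'nski pattern.

A \emph{tile} of type $\tau$ is a maximal triangle of some $V$, all of whose
members have core~$V$.  Distinct tiles of the same type are disjoint.  The
label of the tile is the one drawn for $\tau$, the pattern of $V$ and
$(i_0,i_0')$.  Its scale is $\lfloor1000\log|I_0|\rfloor$.  A
\emph{neighbour} of the tile is another tile of type $\tau$ whose apex has
its two ends within $|I_0|/100$ of the corresponding ends of~$I_0$.

Suppose that a tile has no neighbour with the same label, and that
\begin{equation}\label{eq:length}
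  \tau L^{40}+M\leq|I_0|\leq n .
\end{equation}
Let $\gamma$ be its colour.  The smallest interval $c\supseteq I_0$ whose
first position is congruent to $\alpha_\gamma$ and whose last position is
congruent to $\beta_\gamma$ modulo $M$ is called a \emph{check} of type
$\tau$ and colour~$\gamma$.  These two positions are its \emph{start} and
its \emph{end}.  Its \emph{level} $\kappa(c)$ is the largest integer that is
at most $|I_0|+h-M$ and congruent to $\gamma$ modulo~$M$.  Its \emph{row}
$\psi_c$ is the sequence drawn for the pattern of $c$, modified so that
$\psi_c(s)=0$ for $s<\kappa(c)$ and $\psi_c(\kappa(c))=1$.

The next lemma collects the facts that hold for every word.

\begin{lemma}\label{lem:checks}\leavevmode
\begin{enumerate}[(a)]
\item The checks contained in an interval, with their colours, levels and
  rows, are determined by the seed and the pattern of the interval.
\item Each check satisfies $|c|\leq\kappa(c)\leq(1+L^{-2})|c|$.
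\item Distinct checks of level at least $(1-\eps)s$ in an interval of length
  at most $(1+\eps)s$ have distinct colours and distinct levels.
\item No position is an endpoint of two checks.  An interval of length $k$
  contains at most $k/L$ checks.
\item An interval of length at most $s+M$ contains at most one check of each
  type with level greater than~$s$.
\end{enumerate}
\end{lemma}

\begin{proof}
  To decide whether $I_0$ is the apex of a tile, and to find its neighbours,
  we only need the cores of the intervals whose ends are within $|I_0|/50$
  of those of~$I_0$.  All their candidates lie inside~$I_0$.  This
  proves~(a).  Item~(b) follows from $4M\leq h\leq|I_0|/L^2$.

  Suppose that the starts of two distinct checks $c,c'$ differ by at most
  $|c|/200$, and so do their ends.  If they have the same type, then their
  tiles are neighbours.  So in any case their colours differ, and hence
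  their levels differ.  In~(c) both checks have length at least
  $(1-2\eps)s$, so this remark applies.  Two checks with a common endpoint
  have the same colour, hence the same scale, so the remark applies again
  and shows that they coincide.  Since all ends are congruent to $1$ modulo
  $4L$, we obtain~(d).

  Finally, if $I\supseteq c$, $|I|\leq s+M$ and $\kappa(c)>s$, then
  $|I|<|I_0|+h$.  Thus $I$ belongs to the tile of~$c$.  Tiles of the same
  type are disjoint, which proves~(e).
\end{proof}

For a word without long repetitions, the bound in~(e) is attained for almost
all the available types.

\begin{lemma}\label{lem:missing}
  Let $L^{40}\leq k\leq n$.  Let $I$ be an interval of length $k-2L-1$ whose
  subintervals of length at least $k/2$ have distinct patterns.  Let $J$ be
  the number of types $\tau\leq\lambda(k)$ such that $I$ contains no check
  of type $\tau$ and level greater than~$k$.  Then $\E\,\theta^J=O(1)$ for
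  each fixed $\theta\geq1$, where the expectation is over the seed.
\end{lemma}

\begin{proof}
  Different types use independent priorities and labels.  So it suffices to
  show that each type $\tau<\lambda(k)$ is missing with probability
  $O(1/L)$, for then $\E\,\theta^J\leq\theta(1+O(\theta/L))^{2L}$.  All the
  candidates considered below lie in $I$ and have length at least $k/2$.
  Hence their priorities and labels are independent.

  Consider the intervals whose ends are within $k/L^2$ of those of~$I$.  The
  candidates common to all of them form a proportion $1-O(L^{-2})$ of all
  their candidates.  With probability $1-O(L^{-2})$ they therefore have the
  same core~$V$.

  Write $I=V(i,i')$, where $V$ is the core of~$I$.  The pair $(i,i')$ is
  uniform on a square of side about $k/10$, and $T$ can take at most two
  values.  For each of them, the law of $(i,i')$ modulo $2^T$ is within
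  $O(L^{-2})$ of the uniform law in total variation.  A carry propagates
  through a pair of random bits with probability $3/4$.  So a uniform pair
  lies in no triangle with probability at most $(3/4)^{T-T'}\leq1/L$.  It
  lies within $3M$ of a side of its maximal triangle with probability
  $O(M2^{-T'})=O(1/L)$.  If none of these events occurs, then $I$ lies in a
  tile, at distance at least $3M$ from its sides.

  The neighbours of this tile are disjoint, and each has at least
  $\eta(k/L^5)^2$ members among $O(k^2)$ possible intervals.  So there are
  $O(L^{10})$ of them, and one has the same label with probability $O(1/L)$.
  Condition~\eqref{eq:length} holds because $\tau L^{40}\leq(1-1/(2L))k$.
  The resulting check lies in $I$ and has level at least $|I|+M>k$.
\end{proof}

\section{Checks can be imposed on nested families}\label{sec:linear}

Put $P=Mq^L$.  Let $G$ be a finite undirected multigraph whose degrees lie
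between $1$ and~$4$, loops being counted twice.  We build a directed graph
$\Gamma$, whose vertices we call \emph{positions}.  Each vertex $v$ of $G$
is replaced by a path of $P$ positions, its \emph{hub}.  Each of the two
orientations $v\to v'$ of each edge is replaced by a path of $P$ positions,
its \emph{link}, which follows the hub of $v$ and precedes the hub of~$v'$.
The \emph{phase} of a position is its rank, from $0$ to $P-1$, in its hub or
link.

A \emph{window} is a directed path in $\Gamma$ with at most $4n$ positions.
Since $4n<P/4$, a position is the $i$-th position of at most four windows of
a given length.  Suppose that each position carries a letter of~$R$.  Then
each window has a pattern, and by Lemma~\ref{lem:checks}(a) some windows are
checks.  For a check $c$ and a function $\phi$ with values in $\F$, let
$\chi_c(\phi)$ be the value of $\phi$ at the end of $c$ minus its value at
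the start of~$c$.

A few checks have to be discarded.  For $s\leq n$, consider the checks of
level at most $s$ in some window of length at most $(1+\eps)s$, and truncate
their rows to the first $s$ entries.  A minimal linearly dependent set of
these checks is a \emph{circuit}.  A check is \emph{sound} if it belongs to
no circuit.

\begin{lemma}\label{lem:sound}
  Suppose that the letters along each window are uniform, independent, and
  independent of the seed.  If $k\geq L^{39}$, then a given window contains
  an unsound check of length at least $k$ with probability at
  most~$2^{-\eta k}$.
\end{lemma}

\begin{proof}
  Such a check $c$ lies in a circuit with parameter $s\geq k$, inside a
  window $S$ that meets the given one.  There are $n^{O(1)}=2^{O(L)}$
  choices for $s$ and~$S$, so we may fix them.

  If two checks of the circuit have the same pattern, then they have the
  same row and they form the whole circuit.  So a pattern of length at least
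  $k$ is repeated in~$S$.  This has probability at most $n^{O(1)}2^{-k/2}$,
  whether or not the two occurrences overlap.

  Otherwise, condition on the letters, the priorities and the labels.  By
  Lemma~\ref{lem:checks}(d) there are at most $q^{2s/L}$ linear combinations
  to consider.  If a combination vanishes, its least level $\kappa$ occurs
  twice, so $\kappa<(1-\eps)s$ by Lemma~\ref{lem:checks}(c).  As the
  patterns are distinct, the entries $\kappa+1,\ldots,s$ of the combination
  are uniform and independent.  They all vanish with probability at most
  $q^{-\eps s}$.
\end{proof}

Define the \emph{excess} $\ex_s(W)$ of a window $W$ to be its length minus
the number of sound checks of level greater than $s$ that it contains.  By
Lemma~\ref{lem:checks}(d), adding one position to a window increases its
excess by $0$ or~$1$.  The following proposition provides our substitute for
the columns of the Pascal matrix.  It says that the checks are the only
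linear relations that cannot be avoided.

\begin{proposition}\label{pro:columns}
  There are functions $\phi_1,\ldots,\phi_n$ from $\Gamma$ to $\F$ with the
  following properties, for each $s\leq n$.  Every sound check satisfies
  $\chi_c(\phi_s)=\psi_c(s)$.  The restrictions of $\phi_1,\ldots,\phi_s$ to
  any window $W$ span a space of dimension $\min(s,\ex_s(W))$.
\end{proposition}

\begin{proof}
  In this proof all checks are sound.  Join the start and the end of each
  check, and call the connected components \emph{classes}.  By
  Lemma~\ref{lem:checks}(d), two checks can share an endpoint only if this
  endpoint is in a hub and their other endpoints are in different links.
  Hence each class is a star with at most five positions, and two positions
  of a class that lie in one window are the endpoints of a check in that
  window.  In particular the values $\chi_c(\phi)$ can be prescribed freely,
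  and the solutions form a coset of the space $Z$ of functions that are
  constant on classes.

  Suppose that $\phi_1,\ldots,\phi_s$ have been constructed, where
  $0\leq s<n$.  Call a check \emph{live} if its level exceeds~$s$.  We look
  for $\phi_{s+1}$ in the coset defined by
  $\chi_c(\phi_{s+1})=\psi_c(s+1)$.

  If $\ex_s(W)\leq s$, then $\phi_1,\ldots,\phi_s$ span on $W$ exactly the
  common kernel of the live checks in~$W$.  Also $|W|\leq(1+\eps)s$, so $W$
  contains at most one check of level $s+1$, by Lemma~\ref{lem:checks}(c)
  and~(d).  The dimension and the excess both increase by one if there is
  such a check, and both are unchanged otherwise.  These windows impose no
  condition.

  Every other window contains a minimal window of excess $s+1$, which we
  call \emph{critical}.  By Lemma~\ref{lem:checks}(e), a critical window $W$
  has length between $s+1$ and $s+1+2L$.  Choose a linear form $\omega_W$
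  supported on $W$ that vanishes on $\phi_1,\ldots,\phi_s$ and is not a
  combination of the live checks in~$W$.  By minimality and the previous
  paragraph, its coefficients at both ends of $W$ are nonzero.  It suffices
  to achieve $\omega_W(\phi_{s+1})\neq0$ for all critical~$W$.  We claim
  that for every set $\cT$ of critical windows,
  \begin{equation}\label{eq:rank}
    \dim\operatorname{span}\{\omega_W|_Z : W\in\cT\}\geq|\cT|/r .
  \end{equation}

  Put $h=\lfloor\eps s/2\rfloor+1$.  A \emph{segment} is a window that
  starts at a phase divisible by $h$ and has length $h+s+2L$ if
  $s\geq L^{39}$, or length $h+s$ if $s<L^{39}$.  In the first case its
  length is at most $(1+\eps)s$, and in the second case it contains no
  check.  Each critical window lies in a segment, and each position lies in
  at most $10^4$ segments.  Assign each member of $\cT$ to one segment that
  contains it.  Let $\cT_S$ be the set assigned to $S$, and let $U_S$ be the
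  span of the corresponding forms restricted to~$Z$.

  We show that $\dim U_S\geq|\cT_S|/3$.  A combination of these forms that
  vanishes on $Z$ is a combination of the forms $\chi_c$ with
  $c\subseteq S$.  It also vanishes on $\phi_1,\ldots,\phi_s$.  Since sound
  checks form no circuit, only live checks occur in it.  We now split
  $\cT_S$ into three sets.

  The first set consists of the windows whose last position is not the end
  of a live check in~$S$.  Critical windows in $S$ have distinct last
  positions, so the support of a nontrivial combination of their forms
  finishes at one of these positions.  It is therefore not a combination of
  live checks, and the forms are independent on~$Z$.  The second set
  consists of the remaining windows whose first position is not the start of
  a live check in~$S$.  Their forms are independent on $Z$ for the same
  reason.  A window $W$ of the third set begins at the start of a live check
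  of some colour $\gamma$ and finishes at the end of a live check of some
  colour~$\gamma'$.  Then $|W|-1\equiv\beta_{\gamma'}-\alpha_\gamma$ modulo
  $M$, and $s\leq|W|-1\leq s+2L$.  This determines $\gamma$ and $\gamma'$,
  and hence $W$, by Lemma~\ref{lem:checks}(c).  So the third set has at most
  one member.  Its form is nonzero on $Z$, because a combination of checks
  of $S$ that is supported on $W$ involves only checks in~$W$.  One of the
  three sets has at least $|\cT_S|/3$ members, which gives the bound.

  A form on $Z$ has one coordinate for each class.  Order the classes.  The
  space $U_S$ has $\dim U_S$ leading coordinates in echelon form.  They are
  classes that meet $S$, and they are also leading coordinates of
  $\sum_SU_S$.  Each class meets at most $5\cdot10^4$ segments, and
  \eqref{eq:rank} follows.

  Let $\Tr$ be the trace from $\F$ to its prime field.  To each critical
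  window associate the space of forms $\Tr(\theta\omega_W)$ on $Z$, with
  $\theta\in\F$.  By~\eqref{eq:rank}, any $t$ of these spaces span a space
  of dimension at least $t$ over the prime field.  Rado's
  theorem~\cite{Rado} states that under this condition one can choose a
  vector in each space so that the chosen vectors are linearly independent.
  Let them be $\Tr(\theta_W\omega_W)$.  The equations
  $\Tr(\theta_W\omega_W(\phi_{s+1}))=1$ then have a solution in our coset
  of~$Z$.
\end{proof}

The same proof applies to a cycle of length $P$ with no checks, over each of
the fields that make up~$R$.  It gives functions
$f_1,\ldots,f_n\colon\Z/P\Z\to R$ such that, on any $k\leq n$ consecutive
phases, the map $(a_1,\ldots,a_k)\mapsto a_1f_1+\cdots+a_kf_k$ is a
bijection of~$R^k$.  We fix these functions.

\section{Cells are almost perfect}\label{sec:cells}

We now define the blocks of our necklace.  An \emph{address} is a sequence
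$j=(j_1,\ldots,j_n)$ of letters $j_k=(a_k,d_k)\in R\times\F$ such that
$d_k=0$ for $k=\tau L^{40}$ with $1\leq\tau\leq L$.  The $L$ entries $d_k$
with $k=\tau L^{40}$ and $L<\tau\leq2L$ form a vector
$\sigma=(\sigma_1,\ldots,\sigma_L)$.  The remaining entries $d_k$, in their
order, are the \emph{linear digits} $e_1,e_2,\ldots$\,.  Exactly
$k-\lambda(k)$ of them are among $d_1,\ldots,d_k$.  A \emph{cell of
height~$k$} is the set of addresses with given $j_{k+1},\ldots,j_n$.  It has
$B^kq^{-\min(\lambda(k),L)}$ members.

For $\delta\in A$ let $g_{k,\delta}$ be the permutation of the addresses
that adds $\delta$ to $j_k$, with two exceptions: $d_k$ is left unchanged if
it is required to be zero, or if it is a linear digit and
$(a_1,\ldots,a_{k-1})\neq0$.  Using a Gray code, choose distinct vectors
$\sigma^{(w)}=0,\sigma^{(w+1)},\ldots,\sigma^{(n)}$ in $\F^L$ such that
consecutive ones differ in one coordinate.  Let $g_{\infty,\delta}$ act as
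$g_{k,\delta}$ on the addresses with $\sigma=\sigma^{(k)}$ and $k>w$, and as
the identity on the others.  The \emph{moves} are the permutations
$g_{k,\delta}$ with $k\leq w$ or $k=\infty$.  We list them as
$g_0,\ldots,g_m$, where $g_0$ is the identity and $m+1=B(w+1)$.

Let $\widehat G$ be the multigraph with vertices $(j,t)$, for $0\leq t\leq m$,
with an edge from $(j,t)$ to $(g_tj,t)$ and, if $t<m$, an edge from $(j,t)$
to $(j,t+1)$.  We say that $j$ \emph{owns} these edges.  Each move induces a
permutation of the pairs $(a,\sigma)$.  Forgetting the linear digits
therefore gives a multigraph $G$ with vertices $(a,\sigma,t)$ and degrees at
most~$4$.  Let $\Gamma$ be built from $G$ as in Section~\ref{sec:linear}.

Choose a uniform random function $z\colon\Z/P\Z\to R$.  In the hub of
$(a,\sigma,t)$, and in the links that leave it, give the position of phase
$i$ the letter
\[
  a_1f_1(i)+\cdots+a_nf_n(i)+z(i).
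\]
Then Lemma~\ref{lem:sound} applies.  For a check $c$ of type $\tau$ that
starts at this position, define $\tg(c)\in\F$ as follows.  If $\tau\leq L$,
it is the $\tau$-th least significant digit of $\lfloor i/M\rfloor$ in base
$q$, where the digits are identified with~$\F$.  If $\tau>L$, it is
$\sigma_{\tau-L}$.  Take $\phi_1,\ldots,\phi_n$ from
Proposition~\ref{pro:columns}.  Finally, choose $\zeta\colon\Gamma\to\F$
uniformly among the functions with $\chi_c(\zeta)=\tg(c)$ for all sound
checks.

Each oriented edge $(j,t)\to(j',t')$ of $\widehat G$ projects to a hub
followed by a link in~$\Gamma$.  Its \emph{block} is the following word of
length $2P$ over~$A$.  The upper track is formed by the letters of these
positions.  The lower track is $\sum_se_s\phi_s+\zeta$.  Here $e$ denotes
the linear digits of $j$ in the hub and in the first half of the link, and
those of $j'$ in the second half, except that the end of a sound check
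always uses the same digits as its start.

A walk in $\widehat G$ spells the concatenation of its blocks.  The first
$P$ letters of a block depend only on its initial vertex.  So the $n$
letters read from any position of a block do not depend on how the walk
continues.  We regard them as the expansion of a \emph{point} of $[0,1)$.
For a signed multiset $X$ of points we write
$\Delta(X,y)=\#\{x\in X:x<y\}-|X|y$, counting with signs.

Each address $j$ also owns $B$ \emph{special blocks}.  Take the block of one
orientation of the loop $g_0$ at $(j,0)$, and add some $\delta\in A$ to the
letter of phase $M\lfloor q^L/2\rfloor$ in its link.  This position is
ignored by patterns and is not an endpoint of any check.

A \emph{sheet} of a cell $C$ is obtained as follows.  Fix a kind of block,
that is, either one of the $2m+1$ kinds of edge with an orientation, or a
special block with a given~$\delta$.  Choose the hub or the link, and a
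residue $\rho$ modulo~$M$.  For every $j\in C$, take the points of all
phases $i\equiv\rho$ in this part of the block of this kind owned by~$j$.
The sheet is the multiset $X$ of these $q^L|C|$ points.

For the rest of this section fix a sheet $X$ of a cell $C$ of height $k$,
and put $s=k-\lambda(k)$.  A \emph{triple} $(i,\sigma,a)$ consists of a
phase $i\equiv\rho$ and of values of $\sigma$ and $a$ that occur in~$C$.  It
determines a window of $\Gamma$ and $q^s$ points of $X$, one for each value
of $(e_1,\ldots,e_s)$.  These points have the same upper track.

Let $u$ be a word over $A$ of length at most $k+L$, placed at a position
congruent to~$\rho$.  Let $\cA(u)$ be the set of checks of level greater
than $s$ in its upper track.  By Lemma~\ref{lem:checks}(e)
and~\eqref{eq:length}, their types are distinct and at most $\lambda(k)$.
For $c\in\cA(u)$ the scalar product $\psi_c\cdot e$ is constant on~$C$.  The
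tag that $c$ receives when $u$ is placed on the window of a triple depends
only on $(i,\sigma)$.  We call the pair $(i,\sigma)$ \emph{compatible} with
$u$ if the lower track of $u$ satisfies
\begin{equation}\label{eq:compatible}
  \chi_c(u)=\psi_c\cdot e+\tg(c)\qquad\text{for all } c\in\cA(u).
\end{equation}
A triple \emph{matches} $u$ if its upper track begins with that of~$u$.  A
matching triple is \emph{regular} if $\cA(u)$ is empty, or if
$(a_1,\ldots,a_k)\neq0$ and the checks of $\cA(u)$ are sound in its window.

The next lemma is the reason for introducing the checks.

\begin{lemma}\label{lem:count}
  The proportion of pairs $(i,\sigma)$ compatible with $u$ is exactly
  $q^{-|\cA(u)|}$.  Suppose moreover that $|u|\leq k$, that
  $|u|-|\cA(u)|\leq s$, and that all the triples that match $u$ are regular.
  Then each of them gives $q^{s-|u|+|\cA(u)|}$ points that begin with $u$ if
  $(i,\sigma)$ is compatible, and none otherwise.  In total, exactly
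  $|X|B^{-|u|}$ points of $X$ begin with~$u$.
\end{lemma}

\begin{proof}
  Write $i=Mi'+\rho$.  A tag of type $\tau\leq L$ is the $\tau$-th digit of
  the sum of $i'$ and a constant, modulo~$q^L$.  Once the lower digits of
  $i'$ are fixed, this is a bijective function of the $\tau$-th digit
  of~$i'$.  For fixed $i$, a tag of type $\tau>L$ is $\sigma_{\tau-L}$ plus
  a constant, and $\sigma_{\tau-L}$ varies freely in $C$ because
  $\tau\leq\lambda(k)$.  As the types are distinct, the tags are jointly
  uniform.  This proves the first claim.

  Consider a matching triple.  The linear digits used on its window are
  those of the owner, except that on part of the window a move may add a
  constant to one of them.  If $(a_1,\ldots,a_k)\neq0$, that digit is among
  $e_1,\ldots,e_s$, where the rows of $\cA(u)$ vanish.  So for a regular
  triple the lower tracks of all the points
  satisfy~\eqref{eq:compatible}.  By Proposition~\ref{pro:columns}, their
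  first $|u|$ symbols run uniformly through the solutions of these
  equations.  This proves the second claim.

  For fixed $(i,\sigma)$, the upper track is $a_1f_1+\cdots+a_kf_k$ plus a
  fixed word.  So a proportion $|R|^{-|u|}$ of the values of $a$ match~$u$.
  Multiplying the three proportions gives
  $q^{-|\cA(u)|}\cdot|R|^{-|u|}\cdot q^{-|u|+|\cA(u)|}=B^{-|u|}$.
\end{proof}

From now on $y$ is random and independent of everything else.  With
probability $1/2$ it is uniform in $[0,1)$, and otherwise it is uniform
among the multiples of $1/B$ in $[0,1)$.  We denote its law by $\nu$, we
assume $p\geq2$, and $\|\cdot\|_p$ refers to all the random choices.

We use the Marcinkiewicz--Zygmund inequality, which gives
$\|\sum Y_i\|_p=O(\|(\sum Y_i^2)^{1/2}\|_p)$ for independent centred
variables.  It has the following consequence.  Suppose that $H$ variables
$\xi_i\in[0,\beta]$ are functions of independent sources, and that each
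shares sources with at most $D$ of the others.  They split into $D+1$
independent families, so
\begin{equation}\label{eq:dependent}
  \Big\|\sum_i(\xi_i-\E\xi_i)\Big\|_p=O\big(\beta\sqrt{(D+1)H}\big).
\end{equation}

\begin{proposition}\label{pro:sheet}
  We have $\|\Delta(X,y)\|_p=O(1)$ if $k\geq L^{41}$, and
  $\|\Delta(X,y)\|_p=O(w\sqrt n)$ if $k<L^{41}$.  For $k=0$ the second bound
  also holds for the part of $X$ given by any fixed set of phases.
\end{proposition}

\begin{proof}
  Put $k_0=k$ if $k<L^{40}$, and $k_0=\lfloor(1-2L^{-2})k\rfloor$ otherwise.
  Then $k_0\leq s$, and $\cA(u)$ is empty whenever $|u|\leq k_0$, by
  \eqref{eq:length} and Lemma~\ref{lem:checks}(b).  By Lemma~\ref{lem:count}
  these words occur equally often.  Hence we always have
  \begin{equation}\label{eq:crude}
    |\Delta(X,y)|\leq q^LB^{k-k_0},
  \end{equation}
  and $\Delta(X,y)=0$ if $k\geq1$ and $y$ is a multiple of $1/B$.  So for
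  $k\geq1$ we may assume that $y$ is uniform in $[0,1)$.  We place its
  expansion at a position congruent to~$\rho$.

  Let $k\geq L^{40}$.  We call the outcome \emph{good} if two conditions
  hold.  First, no pattern of length at least $k/2$ is repeated in the first
  $k$ letters of~$y$.  Second, each triple that matches the first $k_0$
  letters of $y$ has $(a_1,\ldots,a_k)\neq0$ and has no unsound check of
  length at least $k/2$ in the first $k+L$ positions of its window.  There
  are at most $q^{2L}|R|^k$ triples, and each matches with probability
  $|R|^{-k_0}$ whatever the other random choices are.  By
  Lemma~\ref{lem:sound}, the outcome is good except with probability
  $2^{-\eta k}$.  The bound~\eqref{eq:crude} is $2^{O(k/L^2)}$, so the other
  outcomes contribute $O(1)$ to the norm.  Define $J$ as in
  Lemma~\ref{lem:missing} from the first $k-2L-1$ letters of~$y$.  If
  $k<L^{40}$, then words of length $k+L$ contain no checks.  In this case we
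  call every outcome good and we put $J=0$.

  Assume that the outcome is good, and put $k'=k-J$.  The prefix $u$ of $y$
  of length $k'-1$ satisfies $|u|-|\cA(u)|\leq s-1$, and so do the shorter
  prefixes.  Therefore Lemma~\ref{lem:count} applies to each of these
  prefixes followed by an arbitrary letter.  Let $y'$ be the truncation of
  $y$ to $k'$ digits.  We obtain $\Delta(X,y')=0$, and the interval
  $[y',y'+B^{-k'})$ contains exactly $|X|B^{-k'}$ points.  If
  $k\geq L^{41}$, then $|X|=B^k$.  So $|\Delta(X,y)|\leq B^J$, and
  Lemma~\ref{lem:missing} gives the first bound.

  Now let $k<L^{41}$, so that $\sigma$ is constant on~$C$.  Since
  $|X|B^{-k-L}\leq1$, it suffices to bound $\Delta(X,y^*)$, where $y^*$ is
  $y$ rounded down or up to $k+L$ digits.  We have
  \[
    \Delta(X,y^*)=\sum_i\xi_i-|X|(y^*-y'),
  \]
  where $\xi_i$ is the number of points of phase $i$ in $[y',y^*)$.  For
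  each phase, $|R|^J$ triples match the first $k'$ letters of~$y$.  So
  $\xi_i\leq B^J$ by Lemma~\ref{lem:count}.

  Condition on everything except~$\zeta$.  The values of $\zeta$ on
  different classes are independent.  The variable $\xi_i$ depends on at
  most $|R|^J(k+L)$ classes, and each class affects at most $5(k+L)$ phases.
  By~\eqref{eq:dependent}, replacing each $\xi_i$ by its conditional mean
  $\bar\xi_i$ causes an error of conditional norm $O(B^{2J}w\sqrt n)$.

  Consider a window of length $k+L$ that belongs to one of these triples.
  On it, $\zeta$ is uniform subject to its values on the sound checks.  The
  sound checks of level at most $s$ have independent rows on the first $s$
  entries, since they form no circuit.  So for uniform $e_1,\ldots,e_s$ and
  $\zeta$, the lower track is uniform subject to~\eqref{eq:compatible} only.
  Therefore
  \[
    \bar\xi_i=\sum_u N_i(u)\,q^{s-|u|+|\cA(u)|}.
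  \]
  Here $u$ runs over the words of length $k+L$ that make up $[y',y^*)$ and
  are compatible with $(i,\sigma)$, and $N_i(u)$ is the number of triples of
  phase $i$ that match~$u$.

  Use this formula to define $\bar\xi_i$ for all outcomes, and condition on
  $y$ and the seed.  We still have $\bar\xi_i\leq B^J$, because each check
  of $\cA(u)$ that ends after position $k'$ determines one symbol of~$u$.
  The variable $\bar\xi_i$ depends only on $z(i),\ldots,z(i+k+L-1)$.  The
  mean of $N_i(u)$ is $|R|^{k-|u|}$, so by the first claim of
  Lemma~\ref{lem:count} the mean of $\sum_i\bar\xi_i$ is $|X|(y^*-y')$.  A
  second application of~\eqref{eq:dependent} gives an error of conditional
  norm $O(B^Jw\sqrt n)$, and Lemma~\ref{lem:missing} yields the second
  bound.  For $k=0$ the argument is valid for every~$y$.  Each $\bar\xi_i$
  then has mean $y^*$, so the sum can be restricted to any set of phases.
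\end{proof}

\section{The blocks can be joined in one necklace}\label{sec:join}

The cells form a tree, in which the \emph{children} of a cell of height $k$
are the cells of height $k-1$ that it contains.  We construct a closed walk
in $\widehat G$ that follows this tree depth first.

The \emph{base} of a cell of height $k$ is the vertex $(j,0)$, where $j$ is
the member of the cell with $j_1=\cdots=j_k=0$, except that
$\sigma=\sigma^{(k)}$ if $k>w$.  We can pass from the base of a cell to the
base of any child by one move $g_{k,\delta}$ if $k\leq w$.  If $k>w$ we use
a move $g_{\infty,\delta}$ followed by a move that changes one coordinate
of~$\sigma$.  A move $g_t$ is carried out by walking from $(j,0)$ to
$(j,t)$, crossing to $(g_tj,t)$ and walking down to $(g_tj,0)$.  This
defines a \emph{route} of $O(w)$ edges from the cell to the child.  All its
edges are owned by members of the cell.  The route is \emph{high} if $k>w$,
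and \emph{low} otherwise.

An address lies on routes of at most $w+2$ heights, so the routes use each
edge at most $4B(w+2)$ times.  Take $4B(w+2)+3$ copies of each edge, and
reserve a separate copy for each use by a route.  A \emph{round} is a cell
of height~$L^3$.  Its \emph{bank} is the cell of height $3L^2$ with the same
base.  For each address in a bank, also reserve two copies of each of its
edges and all its special blocks.

Order the children of each cell uniformly at random, independently.  This
induces an order $\prec$ on the addresses.  The \emph{tour} of a cell is the
closed walk from its base defined as follows.
\begin{itemize}
\item The tour of $\{j\}$ traverses each unreserved copy owned by $j$ once
  in each direction, and each unreserved special block of $j$ once.
\item The tour of a larger cell takes the children in order.  For each one,
  it follows the route, makes the tour of the child, and returns along the
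  route.
\item The tour of a round has in addition an \emph{opening walk} at its
  beginning and a \emph{closing walk} at its end.  Each of them traverses,
  in both directions, one reserved copy of every edge owned by the bank.
  The opening walk includes one special block of each address of the bank,
  and the closing walk includes the other $B-1$.
\end{itemize}
These walks exist because the sets of edges involved are connected.  We fix
their shapes in advance, leaving open only the choice of the special blocks.
The tour of the cell of height $n$ spells a necklace.  Each address owns a
number of blocks of order $w^2$, so the length $\ell$ of the necklace
satisfies $B^n\leq\ell=O(w^2MB^n)$.

At a typical moment about $n$ routes have been followed and not yet
retraced.  They contain at least of the order of $n^2$ points, whose
discrepancy would be too large.  The banks serve to cancel it.  The
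\emph{debt} of a round is the signed multiset $U$ formed by the points of
the blocks of high routes traversed before the round, minus the points of
the blocks of high routes owned by earlier rounds.  Let $U'$ be obtained
from $U$ by adding the points of the special blocks of the opening walk, and
subtracting those of the corresponding special blocks with $\delta=0$.

\begin{lemma}\label{lem:debt}
  For every outcome of the random construction, the special blocks of each
  opening walk can be chosen so that $\Delta(U',\cdot)$ has norm $O(L^2)$ in
  $L_p(\nu)$, for every~$p$.
\end{lemma}

\begin{proof}
  The routes of a cell whose tour is finished, or has not begun, contribute
  nothing to~$U$.  Only the ancestors of the round remain.  So $U$ is a
  signed sum of closed walks and of one open walk, of total length
  $O(nwP)$, which is at most~$n^3$.  Reading the open walk as a circular
  word changes the first $L^2$ digits of at most $L^2$ points.  After this
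  change $U$ is a signed sum of necklaces, each of length at least~$2L^2$.

  Let $\mu$ be the signed number of points of~$U$.  Write $|\mu|$ in base
  $B$ to obtain a multiset $Y$ of $|\mu|$ points, made of $O(L)$ de Bruijn
  necklaces of length at least $2L^2$ and $O(L^2)$ copies of the point~$0$.
  Then $|\Delta(Y,y)|=O(L^2)$ for all~$y$.

  Changing one letter in a necklace of length at least $2L^2$ changes the
  numbers of occurrences of the words of length~$L^2$.  The change depends
  only on the new letter and on the old word of length $2L^2-1$ centred at
  that position.  Call such a change a \emph{substitution}.  The opposite of
  a substitution is also a substitution.  By changing all the letters of $U$
  to zero, and reversing the same process for $Y$, we see that at most
  $2n^3$ substitutions turn the counts of $U$ into those of
  $\operatorname{sign}(\mu)Y$.

  Words of length $2L^2-1$ contain no checks.  By
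  Proposition~\ref{pro:columns} and the choice of $f_1,\ldots,f_n$, each of
  them is centred at the special position for exactly $B^{L^2+1}\geq2n^3$
  addresses of the bank.  So each substitution can be realized by a special
  block of a separate address.  For the other addresses take $\delta=0$.

  Now $U'-\operatorname{sign}(\mu)Y$ has at most $n^5$ points, and all but
  $O(L^2)$ of them cancel in pairs that share their first $L^2$ digits.
  These pairs affect the discrepancy function only on a set of $\nu$-measure
  at most $n^5B^{-L^2}$, and by at most~$n^5$.  Their contribution to the
  norm is $O(1)$.
\end{proof}

We make this choice in every round.  Let $\Delta_n(N,y)$ be the discrepancy
function of the points at the first $N$ positions of the necklace, and put
$E_n=\sqrt n\,L^{200}$.

\begin{proposition}\label{pro:necklace}
  We have $\|\Delta_n(\ell,y)\|_p=O(E_n)$ and
  \[
    \frac1\ell\sum_{0\leq N<\ell}\|\Delta_n(N,y)\|_p^p=O(E_n^p).
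  \]
\end{proposition}

\begin{proof}
  Write $\Delta(C)$ for the discrepancy at $y$ of the points of all the
  blocks owned by a cell~$C$.  It is a sum over $O(w^2M)$ sheets, and it
  does not depend on the order~$\prec$.  By Proposition~\ref{pro:sheet} its
  norm is $O(w^2M)$ if the height is at least $L^{41}$, and
  $O(w^3M\sqrt n)$ otherwise.  This gives the first claim.

  For an address $j$ put $S(j)=\sum_{j'\prec j}\Delta(\{j'\})$.  Let $C_k$
  be the cell of height $k$ that contains~$j$.  Then $S(j)=\sum_{k<n}S_k$,
  where $S_k$ is the sum of $\Delta(C)$ over the siblings $C$ of $C_k$ that
  precede it.  Condition on everything except the order.  The variables
  $S_k$ are independent, and the mean of $S_k$ is
  $(\Delta(C_{k+1})-\Delta(C_k))/2$.  These means telescope.  The
  inequalities of Marcinkiewicz--Zygmund and Minkowski give
  \[
    \|S(j)\|_p=O\big(w^2M\,(n+w\cdot w^2n)^{1/2}\big)
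              =O(\sqrt n\,L^{171}).
  \]

  The points written before the tour of $\{j\}$ begins differ from those
  counted in $S(j)$ in three ways.  They differ by blocks of high routes of
  ancestors of $j$, by $O(w^2)$ blocks of low routes of ancestors of $j$,
  and by blocks of the opening and closing walks of the current round.  All
  other reserved blocks are counted on both sides or on neither.  Attach to
  $j$ the values of $N$ from the beginning of its tour up to the beginning
  of the tour of the next address, or up to the end of the necklace.

  Call $j$ \emph{ordinary} if it is not in a bank, it is not the last
  address of its round, and its round owns no block of a high route.  For
  ordinary $j$ the first difference is the debt~$U$.  Together with the
  third difference it gives $U'$ and a signed sum of $O(wM)$ sheets of the
  bank.  The values of $N$ attached to $j$ cover $O(w^2)$ blocks.  So for
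  each of them $\Delta_n(N,y)-S(j)-\Delta(U',y)$ is a signed sum of
  $O(w^2M)$ terms.  Each term is the discrepancy of a sheet of the bank or
  of a part of a sheet of height~$0$, and the list of terms is determined by
  the order.  Conditionally on the order, Proposition~\ref{pro:sheet} and
  Lemma~\ref{lem:debt} bound the norm of $\Delta_n(N,y)-S(j)$ by
  $O(w^3M\sqrt n)$.  The number of addresses times $w^2P$ is $O(\ell)$.
  Hence the ordinary addresses contribute $O(\ell E_n^p)$ to the sum.

  The owner of a block of a high route has $a_1=\cdots=a_w=0$.  So the
  proportion of addresses that are not ordinary is at most
  $2B^{3L^2-L^3}+|R|^{L^3-w}$.  Any address has at most $B^{4L^2}$ values of
  $N$ attached to it, and they satisfy $|\Delta_n(N,y)-S(j)|\leq B^{4L^2}$.
  By the Cauchy--Schwarz inequality and the bound on $\|S(j)\|_{2p}$, these
  addresses contribute $O(\ell)$.  The same is true of the at most
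  $B^{4L^2}$ values of $N$ that precede the tour of the first address.
\end{proof}

\section{The necklaces yield the normal number}\label{sec:end}

It remains to choose a good starting point in each necklace and to
concatenate.

\begin{proof}[Proof of Theorem~\ref{thm:1}]
  For $0\leq N<\ell$ put
  \[
    F(N)=\sum_{p=2}^{\infty}c_pE_n^{-p}
      \int\big(|\Delta_n(N,y)|^p+|\Delta_n(\ell,y)|^p\big)\,d\nu(y).
  \]
  By Proposition~\ref{pro:necklace} there are positive constants $c_p$,
  independent of $n$, for which the average of $F$ has expectation at
  most~$1$.  Fix an outcome for which the average $\bar F$ is at most $1$,
  and extend $F$ with period~$\ell$.  Let $N_0<\ell$ maximize
  $\sum_{N<N_0}(F(N)-\bar F)$.  Then $\sum_{0\leq h<H}F(N_0+h)\leq H$ for
  every $H\geq1$, and in particular $F(N_0)\leq1$.

  Let $X_n$ be the word obtained by reading the necklace once from position
  $N_0$.  The discrepancy function of its first $h$ points is
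  $\Delta_n((N_0+h)\bmod\ell,y)-\Delta_n(N_0,y)$, plus $\Delta_n(\ell,y)$ if
  $N_0+h\geq\ell$.  So its $p$-th moment, averaged over $1\leq h\leq H$, is
  $O(E_n^p)$ for every $H\leq\ell$.  For $h=\ell$ its norm is $O(E_n)$.

  Let $x$ be the number whose expansion in base $B$ is the concatenation of
  the words $X_n$, for $n=2^d$ and all large~$d$.  We compare the numbers
  $\{B^ix\}$ that start in $X_n$ with the points of the necklace.  They
  agree in their first $n$ digits, except at the last $n$ positions, where
  the $t$-th from the end agrees in at least $t$ digits.  The exceptions
  change the norm by $O(\sum_tB^{-t/p})=O(1)$.  The digits after the $n$-th
  do not affect the count when $y$ is a multiple of $1/B$.  For other $y$
  they leave it between the truncated counts at $y-B^{-n}$ and at~$y$.  As
  $\ell B^{-n}=O(E_n)$, the bounds above also hold for the numbers
  $\{B^ix\}$.

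  If the position $N$ lies in $X_n$, and this is not the first word, then
  $N\geq B^{n/2}$.  The complete words before $X_n$ contribute
  $O(E_{n/2}+E_{n/4}+\cdots)=O(E_n)$ to the norm.  So the discrepancy
  function of $(\{B^ix\})_{i\geq0}$ satisfies
  \[
    \frac1N\sum_{H=1}^N\int|\Delta(H,y)|^p\,d\nu(y)
      =O\Big(\big((\log N)^{1/2}(\log\log N)^{200}\big)^p\Big).
  \]

  Finally, the sequence $(\{b^ix\})_{i\geq0}$ interleaves the $2r$ sequences
  $(\{b^tB^ix\})_{i\geq0}$ with $0\leq t<2r$.  We have $\{b^tB^ix\}<y$
  exactly when $\{B^ix\}$ lies in one of the intervals
  $[a/b^t,(a+y)/b^t)$ with $0\leq a<b^t$.  The left endpoints are multiples
  of $1/B$, which are atoms of~$\nu$.  For uniform $y$, each right endpoint
  has density at most~$B$.  Hence the last estimate gives the required bound
  on $\cL_p(N)$ for every integer $p\geq2$, and therefore for every finite
  $p\geq1$.
\end{proof}

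\end{document}
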